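\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathrm{C}^*}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\Pext}{\operatorname{Pext}}

\title[Factoring zero-dimensional morphisms]{Factoring zero-dimensional morphisms without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castillejos and Neagu proved that, within the scope of the classification of $^*$-homomorphisms, nuclear dimension zero is equivalent to factoring through a simple AF-algebra after passing to the sequence algebra of the codomain. We give a short proof which uses no classification theorem and builds the AF-algebra directly from matrix approximations of the domain.

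The argument works for every unital codomain, and the AF-algebra depends only on the domain.
\end{abstract}

\maketitle

\section*{Introduction}

The separable $\C$-algebras of nuclear dimension zero are the AF-algebras \cite{Win,WZ}. Nuclear dimension also makes sense for $^*$-homomorphisms \cite{TW}, and Bosa, Gabe, Sims and White asked which maps have dimension zero \cite[Problem 7.3]{BGSW}. The main theorem of Castillejos and Neagu \cite{CN} gives an answer in terms of AF-algebras, by way of the classification of $^*$-homomorphisms in \cite{CGSTW}. We give a direct proof of their theorem, in the following form. Here $\iota_B$ is the inclusion of $B$ as constant sequences in $B_\infty=\ell^\infty(B)/c_0(B)$.

\begin{main}\label{thmA}
Suppose that $A$ is a simple separable unital nuclear $\C$-algebra satisfying the UCT. For a unital $^*$-homomorphism $\theta$ from $A$ into any unital $\C$-algebra $B$, the following conditions are equivalent:
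\begin{enumerate}
\item $\iota_B\circ\theta=\varphi\circ\psi$ for some simple separable unital AF-algebra $C$ and unital $^*$-homomorphisms $\psi:A\to C$ and $\varphi:C\to B_\infty$;
\item the nuclear dimension of $\theta$ is zero.
\end{enumerate}
When they hold, $C$ and $\psi$ can be chosen to depend only on $A$.
\end{main}

In \cite{CN} the equivalence is proved when, in addition, $A$ is stably finite and $B$ is simple, separable, nuclear and $\mathcal Z$-stable. We deduce it from a finiteness property of $A$ alone: all sufficiently good matrix approximations of $A$ can be assembled from one finite list of blocks.

\begin{main}\label{thmB}
Let $A$ be as in Theorem \ref{thmA}, and assume that it is infinite dimensional and quasidiagonal. Given a finite set $\mathcal F\subset A$ and $\epsilon>0$, there are a finite set $\mathcal G\subset A$, a number $\delta>0$, a finite dimensional $\C$-algebra $D$ and a unital completely positive map $\psi:A\to D$ with the following property. If $\rho:A\to\M_k$ is unital, completely positive and multiplicative on $\mathcal G$ up to $\delta$, then some injective unital $^*$-homomorphism $\lambda:D\to\M_k$ satisfies
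\[
\|\rho(a)-\lambda(\psi(a))\|<\epsilon,\qquad a\in\mathcal F.
\]
\end{main}

\subsection*{\sc Discussion of methods}\hfill\\

The proof in \cite{CN}, which is the only earlier one known to us, locates a simple dimension group inside the $K_0$-group of a sequence algebra and realises it by an AF-algebra $C$. After an analysis of the total invariant of $\theta$, including Hausdorffised algebraic $K_1$, it applies \cite{CGSTW} three times: to obtain $\psi$, to obtain $\varphi$, and to compare $\varphi\circ\psi$ with $\iota_B\circ\theta$.

None of these steps occurs here. Theorem \ref{thmB} gives maps $\psi_n:A\to D_n$ of increasing accuracy. Applied to the matrix blocks of $\psi_{n+1}$, it also gives connecting maps $D_n\to D_{n+1}$. Applied to the approximations of $\theta$, it gives maps $D_n\to B$. Passing to the limit yields $C$, $\psi$ and $\varphi$ together.

For Theorem \ref{thmB}, consider a sequence of ever better matrix approximations with convergent traces and rapidly growing sizes. Each term is close to a sum of copies of the preceding term and a small remainder. The $K$-theoretic data of such remainders lie in a finitely generated group. This lets a single fixed map absorb all of them, and a compactness argument finishes the proof.

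Apart from standard tools, we quote Connes's theorem, the stable uniqueness theorem of Lin and Dadarlat--Eilers, and the universal multicoefficient theorem. Versions of all three already enter the proof of the classification theorem in \cite{CGSTW}. We do not use Schafhauser's AF-embedding theorem \cite{Sch}, or the related uniqueness theorem of Hua and White for matrix approximations \cite{HW}.

Several ideas are borrowed. Treating a large corner by finite dimensional approximation and a small corner by stable uniqueness is the method of tracially AF classification \cite{LinTAF,DE}. Dadarlat used stable uniqueness to construct AF-embeddings \cite{Dad05}; see the survey \cite{SchSurvey}. Applying Connes's theorem and then repairing a tracially small error by excision follows Matui and Sato \cite{MS12,MS14}, and the repair is glued in as in Arveson's proof of Voiculescu's theorem \cite{Arv}. Our inductive limit has the same shape as that of Pimsner and Voiculescu for rotation algebras \cite{PV}, and Theorem \ref{thmB} can be viewed as a matricial counterpart of Dadarlat's approximation theorem \cite{Dad99}.

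Section \ref{sec:prelim} fixes notation and states the quoted results. Section \ref{sec:compress} deals with the large corner and Section \ref{sec:absorb} with the remainder; the UCT is needed only in the latter. Section \ref{sec:main} contains the proofs of Theorems \ref{thmB} and \ref{thmA}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Unital $\C$-algebras are non-zero. We abbreviate unital completely positive to ucp, and completely positive contractive to cpc. Until the proof of Theorem \ref{thmA}, $A$ is a simple, separable, unital, nuclear and infinite dimensional $\C$-algebra.

Choose a dense sequence $(a_i)_{i\geq1}$ of self-adjoint contractions in $A$, and let $\Omega$ be the set of finite products of the elements $2^{-i}a_i$. This set of contractions is closed under products and adjoints, and has dense linear span. For each $\eta>0$, only finitely many of its elements have norm at least $\eta$. For ucp maps $\phi,\psi$ on $A$ with a common codomain, put
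\[
d(\phi,\psi)=\sup_{a\in\Omega}\|\phi(a)-\psi(a)\|,\qquad
\Delta(\phi)=\sup_{a,b\in\Omega}\|\phi(ab)-\phi(a)\phi(b)\|.
\]
We call $\Delta(\phi)$ the \emph{defect} of $\phi$. The metric $d$ induces the point-norm topology, and $\Delta(\phi_n)\to0$ exactly when $(\phi_n)$ is asymptotically multiplicative. Moreover,
\begin{equation}\label{eq:defect}
\Delta(\phi)\leq\Delta(\psi)+3d(\phi,\psi).
\end{equation}

Let $\tr$ be the normalised trace on a matrix algebra and $\|z\|_2=\tr(z^*z)^{1/2}$. A bounded sequence $z_n\in\M_{k_n}$ is \emph{tracially null} if $\|z_n\|_2\to0$. In that case, for each $\eta>0$, only $o(k_n)$ singular values of $z_n$ exceed $\eta$.

\subsection{Matrix models}
A \emph{model} is a ucp map $\rho:A\to\M_k$, and $|\rho|=k$ is its \emph{size}. We write $\phi\prec_\epsilon\rho$ if $d(v^*\rho(\cdot)v,\phi)<\epsilon$ for some isometry $v$. If $v$ is unitary, we write $\phi\approx_\epsilon\rho$ and call the models \emph{$\epsilon$-close}. Errors add when these relations are composed. Under direct sums, errors and defects are bounded by the largest among the summands.

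The models of a given size form a compact space, and $A$ has no finite dimensional representations. Hence $\Delta(\rho_n)\to0$ forces $|\rho_n|\to\infty$. Since $A$ is simple, it is quasidiagonal exactly when it has models of arbitrarily small defect. A sequence of models $(\rho_n)$ is \emph{tracially multiplicative} if $\rho_n(ab)-\rho_n(a)\rho_n(b)$ is tracially null for all $a,b\in A$.

An almost multiplicative compression is almost a direct summand.

\begin{lemma}\label{lem:split}
Let $\phi$ and $\rho$ be models of defect less than $\delta\leq1$, with $\phi\prec_\delta\rho$. Then $\rho\approx_{3\sqrt\delta}\phi\oplus\chi$ for a model $\chi$, possibly of size zero, with $\Delta(\chi)<5\delta$.
\end{lemma}

\begin{proof}
After a unitary conjugation, write $\rho$ as a $2\times2$ block matrix $(\rho^{ij})$ with $d(\rho^{11},\phi)<\delta$. Then $\Delta(\rho^{11})<4\delta$ by \eqref{eq:defect}. The $(1,1)$ entry of the Schwarz inequality for $\rho$ gives
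\[
\rho^{21}(a)^*\rho^{21}(a)\leq\rho^{11}(a^*a)-\rho^{11}(a)^*\rho^{11}(a).
\]
As $\Omega=\Omega^*$, both off-diagonal blocks have norm less than $2\sqrt\delta$ on $\Omega$. So $\chi=\rho^{22}$ satisfies $d(\rho,\phi\oplus\chi)<\delta+2\sqrt\delta$ and $\Delta(\chi)<\delta+4\delta$.
\end{proof}

\subsection{Nuclear dimension zero}
A $^*$-homomorphism $\theta:A\to B$ has \emph{nuclear dimension zero} if it is a point-norm limit of compositions $\eta_k\circ\alpha_k$, where $\alpha_k:A\to G_k$ is cpc, $G_k$ is finite dimensional, and $\eta_k:G_k\to B$ is cpc and order zero (that is, it preserves orthogonality of positive elements). The next observation is standard; compare \cite[Lemma 3.1]{CN}.

\begin{lemma}\label{lem:zero}
If $\theta$ is unital and has nuclear dimension zero, then there are finite dimensional unital $\C$-subalgebras $F_k\subset B$ and ucp maps $\sigma_k:A\to F_k$ with $d(\sigma_k,\theta)\to0$. In particular, $\Delta(\sigma_k)\to0$.
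\end{lemma}

\begin{proof}
Since $\eta_k(\alpha_k(1))\leq\eta_k(1)\leq1$, we have $\eta_k(1)\to1$. Once $\eta_k(1)$ is invertible, the structure theorem for order zero maps \cite[Theorem 3.3]{WZ0} shows that $\eta_k(1)^{-1}\eta_k(\cdot)$ is a unital $^*$-homomorphism. Its image $F_k$ satisfies $\operatorname{dist}(\theta(a),F_k)\to0$ for all $a\in A$. Let $\sigma_k$ be $\theta$ followed by a conditional expectation of $B$ onto $F_k$, which exists by Arveson's extension theorem. The last claim follows from \eqref{eq:defect}.
\end{proof}

\subsection{Tracial and stable uniqueness}
By Connes's theorem \cite{Con}, two unital $^*$-homomorphisms from a nuclear $\C$-algebra into a finite factor are approximately unitarily equivalent in $2$-norm if they agree on the trace; see \cite[Proposition 1.1]{Sch}. Applying this in the tracial ultraproduct of matrix algebras along every free ultrafilter, and lifting unitaries, gives the following form.

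\begin{theorem}\label{thm:connes}
Let $(\phi_n)$ and $(\rho_n)$ be tracially multiplicative sequences of models with $|\phi_n|=|\rho_n|$ and $\tr\circ\phi_n-\tr\circ\rho_n\to0$ pointwise. Then there are unitaries $u_n$ such that $u_n^*\rho_n(a)u_n-\phi_n(a)$ is tracially null for every $a\in A$.
\end{theorem}

We need only this special case of stable uniqueness.

\begin{theorem}[{\cite[Theorem 4.5]{DE}; see also \cite{LinSU}}]\label{thm:DE}
Let $\phi,\psi:A\to Q$ be unital $^*$-homomorphisms into a unital $\C$-algebra, with the same class in $\KK(A,Q)$. For every $\epsilon>0$, there are $m\in\N$ and a unitary $u\in\M_{m+1}(Q)$ with
\[
d\big(u^*(\phi\oplus\psi^{\oplus m})(\cdot)u,\ \psi^{\oplus(m+1)}\big)<\epsilon.
\]
\end{theorem}

For $q\geq2$, put $K_i(Q;\ZZ/q)=K_i(Q\otimes\mathcal O_{q+1})$. There is a natural exact sequence
\begin{equation}\label{eq:coeff}
0\to K_i(Q)/qK_i(Q)\to K_i(Q;\ZZ/q)\to\operatorname{Tor}(K_{1-i}(Q),\ZZ/q)\to0.
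\end{equation}
The next statement is part of the universal multicoefficient theorem.

\begin{theorem}[\cite{DL}]\label{thm:UMCT}
Suppose that $A$ satisfies the UCT and $Q$ is unital. The classes in $\KK(A,Q)$ which act as zero on $K_*(A)$ and on every $K_*(A;\ZZ/q)$ form a group isomorphic to $\Pext(K_*(A),K_{*+1}(Q))$.
\end{theorem}

Finally, the group $\prod_n\ZZ/\bigoplus_n\ZZ$ is algebraically compact \cite[\S42]{Fuchs}. Thus $\Pext(\,\cdot\,,H)=0$ for each of its direct summands $H$.

\section{Compressions of matrix models}\label{sec:compress}

We first show that a good model approximately contains every model of much smaller size.

\begin{lemma}\label{lem:small}
Let $(\gamma_n)$ be a tracially multiplicative sequence of models and let $\epsilon>0$. There is $c>0$ such that, for all large $n$, every model $\chi$ with $|\chi|\leq c|\gamma_n|$ satisfies $\chi\prec_\epsilon\gamma_n$.
\end{lemma}

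\begin{proof}
By nuclearity, there are ucp maps $\alpha:A\to\M_m$ and $\beta:\M_m\to A$ with $d(\beta\circ\alpha,\id_A)<\epsilon/2$. Fix a pure state $\omega$ on $A$. The image of its GNS representation contains no non-zero compact operators. By Glimm's lemma \cite[Proposition 1.7.1]{BO}, $\alpha$ is a point-norm limit of compressions of this representation, so we may assume it is such a compression. Kadison's transitivity theorem then gives $x_1,\dots,x_m\in A$ with
\[
\alpha(a)_{ij}=\omega(x_i^*ax_j),\qquad a\in A.
\]
For any model $\chi$, Stinespring's theorem makes $\chi\circ\beta$ a compression of $m|\chi|$ copies of $\id_{\M_m}$. Hence $\chi\prec_{\epsilon/2}\alpha^{\oplus m|\chi|}$. It is therefore enough to find $c'>0$ and integers $l_n\geq c'|\gamma_n|$ with $\alpha^{\oplus l_n}\prec_{\epsilon/2}\gamma_n$ for large $n$.

Let $0<\eta<1$ and $\mathcal F=\{1\}\cup\{a\in\Omega:\|a\|\geq\eta\}$. Pure states can be excised \cite{AAP}, so there is a positive $h\in A$ of norm one such that $y_i=x_ih$ satisfy
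\[
\|y_i^*ay_j-\alpha(a)_{ij}h^2\|<\eta,\qquad a\in\mathcal F,\ 1\leq i,j\leq m.
\]
Take a continuous $f:[0,1]\to[0,1]$ vanishing on $[0,1-\eta]$, with $f(1)=1$. Every weak$^*$ cluster point of $(\tr\circ\gamma_n)$ is a tracial state, and is faithful by simplicity. Thus
\[
\liminf_n\tr f(\gamma_n(h^2))=\liminf_n\tr\gamma_n(f(h^2))>2c'
\]
for some $c'>0$. For large $n$, the spectral subspace of $\gamma_n(h^2)$ for $[1-\eta,1]$ therefore has dimension at least $2c'|\gamma_n|$. The finitely many sequences
\[
\gamma_n(y_i)^*\gamma_n(a)\gamma_n(y_j)-\gamma_n(y_i^*ay_j),\qquad a\in\mathcal F,\ 1\leq i,j\leq m,
\]
are tracially null. So, for large $n$, this spectral subspace contains a subspace $V_n$ of dimension $l_n\geq c'|\gamma_n|$ on which they all have norm at most $\eta$.

Define $w_n:\mathbb C^m\otimes V_n\to\mathbb C^{|\gamma_n|}$ by $w_n(e_j\otimes\xi)=\gamma_n(y_j)\xi$. Comparing matrix entries gives
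\[
\|w_n^*\gamma_n(a)w_n-\alpha(a)\otimes1_{V_n}\|\leq3m\eta,\qquad a\in\mathcal F.
\]
In particular, $\|w_n^*w_n-1\|\leq3m\eta$. If $\eta$ is small enough in terms of $m$ and $\epsilon$, the isometry $w_n(w_n^*w_n)^{-1/2}$ witnesses $\alpha^{\oplus l_n}\prec_{\epsilon/2}\gamma_n$.
\end{proof}

When the traces match, the small model may be repeated until it fills almost all of the large one. Theorem \ref{thm:connes} does this in $2$-norm, and Lemma \ref{lem:small} corrects the error using the space left over.

\begin{prop}\label{prop:large}
Let $(\phi_n)$ and $(\rho_n)$ be tracially multiplicative sequences of models such that $|\phi_n|=o(|\rho_n|)$ and $\tr\circ\phi_n-\tr\circ\rho_n\to0$ pointwise. Let $L_n$ be integers with $L_n|\phi_n|/|\rho_n|\to r\in(0,1)$. Then, for each $\epsilon>0$, we have $\phi_n^{\oplus L_n}\prec_\epsilon\rho_n$ for all large $n$.
\end{prop}

\begin{proof}
Put $\Phi_n=\phi_n^{\oplus L_n}$. For large $n$, form a model $\gamma_n$ of size $|\rho_n|-|\Phi_n|$ from copies of $\phi_n$ and fewer than $|\phi_n|$ copies of a state. By Theorem \ref{thm:connes}, we may conjugate $\rho_n$ so that $\rho_n(a)-\Phi_n(a)\oplus\gamma_n(a)$ is tracially null for every $a$. Write $\rho_n=(\rho_n^{ij})$ in the corresponding $2\times2$ block form. The diagonal blocks have relative sizes tending to $r$ and $1-r$. Hence $(\rho_n^{22})$ is tracially multiplicative, and the sequences
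\[
\rho_n^{11}(a)-\Phi_n(a)\qquad\text{and}\qquad\rho_n^{21}(a)^*\rho_n^{21}(a)
\]
belong to the ideal $J\subset\prod_n\M_{|\Phi_n|}$ of tracially null sequences.

Let $\eta=\epsilon/6$ and $\mathcal F=\{a\in\Omega:\|a\|\geq\eta\}$. Taking square roots in a quasicentral approximate unit of $J$ \cite{Arv}, we find a positive contraction $(e_n)\in J$ such that, with $s_n=(1-e_n^2)^{1/2}$, the three sequences
\[
(\rho_n^{11}(a)-\Phi_n(a))s_n,\qquad\rho_n^{21}(a)s_n,\qquad
s_n\Phi_n(a)s_n+e_n\Phi_n(a)e_n-\Phi_n(a)
\]
have supremum norm less than $\eta$ for all $a\in\mathcal F$. Replace by zero the eigenvalues of $e_n$ below a small threshold independent of $n$. This preserves the estimates and makes the rank of $e_n$ equal to $o(|\rho_n|)$.

Apply Lemma \ref{lem:small} to $(\rho_n^{22})$ and the compression of $\Phi_n$ to the range of $e_n$. For large $n$, it gives an isometry $w_n$ from that range into $\mathbb C^{|\gamma_n|}$ with
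\[
\|e_nw_n^*\rho_n^{22}(a)w_ne_n-e_n\Phi_n(a)e_n\|<\eta,\qquad a\in\mathcal F.
\]
The column $v_n=\left(\begin{smallmatrix}s_n\\ w_ne_n\end{smallmatrix}\right)$ is an isometry. For $a\in\mathcal F$, the two cross terms in $v_n^*\rho_n(a)v_n$ each have norm less than $\eta$, and the two diagonal terms sum to within $3\eta$ of $\Phi_n(a)$. For the other $a\in\Omega$, both $v_n^*\rho_n(a)v_n$ and $\Phi_n(a)$ have norm less than $\eta$. Thus $d(v_n^*\rho_n(\cdot)v_n,\Phi_n)\leq5\eta<\epsilon$.
\end{proof}

\section{Absorbing a small summand}\label{sec:absorb}

From here until the proof of Theorem \ref{thmA}, we also assume that $A$ is quasidiagonal and satisfies the UCT.

Choose projections $p_1=1_A,p_2,p_3,\dots$ whose classes generate the countable groups $K_0(A)$ and $K_0(A;\ZZ/q)$, $q\geq2$. Thus $p_i$ is a matrix over $A\otimes E_i$, where $E_i$ is $\mathbb C$ or some $\mathcal O_{q+1}$. If the defect of a model $\rho$ is small enough in terms of $i$, then $1/2$ is not in the spectrum of $(\rho\otimes\id)(p_i)$. The spectral projection for $(1/2,1]$ defines a class $\rho_\sharp(p_i)$ in $K_0(E_i)$, which is $\ZZ$ or $\ZZ/q$. Put
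\[
\kappa_m(\rho)=(\rho_\sharp(p_1),\dots,\rho_\sharp(p_m)).
\]
This invariant takes values in a finitely generated abelian group and is additive under direct sums. Its first coordinate is $|\rho|$. Its integer coordinates are ranks of projections, so they are bounded by a constant multiple of $|\rho|$, the constant depending only on $m$.

The following local form of stable uniqueness is obtained by the usual argument from \cite{DE,LinSU}. We give the details because matrix algebras are not among the admissible targets of \cite{DE}.

\begin{lemma}\label{lem:local}
For every $\epsilon>0$, there are $m\in\N$ and $\delta>0$ such that $\kappa_m$ is defined on all models of defect less than $\delta$, and any two such models with $\kappa_m(\phi)=\kappa_m(\psi)$ satisfy
\[
\phi\oplus\psi^{\oplus m}\approx_\epsilon\psi^{\oplus(m+1)}.
\]
\end{lemma}

\begin{proof}
Otherwise there are models $\phi_n,\psi_n$ with defects tending to zero and $\kappa_n(\phi_n)=\kappa_n(\psi_n)$, for which the conclusion fails with $m=n$. They have a common size $k_n\to\infty$, and induce unital $^*$-homomorphisms $\phi,\psi$ from $A$ into $Q=\prod_n\M_{k_n}/\bigoplus_n\M_{k_n}$.

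Unitaries and projections in matrices over $Q$ lift to the product. It follows that $K_1(Q)=0$, and that rank identifies $K_0(Q)$ with the subgroup $H$ of $P=\prod_n\ZZ/\bigoplus_n\ZZ$ given by the sequences which are $O(k_n)$. We claim that $H$ is a direct summand of $P$. The group $P_0=\bigcap_{q\geq1}qP$ is a rational vector space, and $H\cap P_0$ is a subspace; let $V$ be a complement. Choose $j_n\to\infty$ with $j_n!\leq k_n$. Division with remainder by $j_n!$ in the $n$th coordinate shows that $P=H+P_0$. Hence $P=H\oplus V$, and so $\Pext(\,\cdot\,,H)=0$.

By \eqref{eq:coeff}, we have $K_1(Q;\ZZ/q)=0$ and $K_0(Q;\ZZ/q)=H/qH$. The latter embeds into $P/qP=\prod_n(\ZZ/q)/\bigoplus_n(\ZZ/q)$. Under these coordinatewise embeddings into $P$ and $P/qP$, the classes $\phi_*[p_i]$ and $\psi_*[p_i]$ are represented by $((\phi_n)_\sharp(p_i))_n$ and $((\psi_n)_\sharp(p_i))_n$, which agree for $n\geq i$. By Theorem \ref{thm:UMCT}, $\phi$ and $\psi$ have the same $\KK$-class.

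Apply Theorem \ref{thm:DE} and lift the unitary. We obtain a fixed $m$ with $\phi_n\oplus\psi_n^{\oplus m}\approx_\epsilon\psi_n^{\oplus(m+1)}$ for all large $n$. Adding $n-m$ copies of $\psi_n$ gives a contradiction.
\end{proof}

Finite generation now produces one model which absorbs all others. What matters is that the number of copies needed grows only linearly.

\begin{prop}\label{prop:absorb}
Let $\epsilon>0$. For every sufficiently small $\delta>0$, there are $M\in\N$ and a model $\Psi$ with $\Delta(\Psi)<\delta$ such that the following holds. If $\chi$ is a model with $\Delta(\chi)<\delta$ and $l\geq M|\chi|$, then $\chi\oplus\Psi^{\oplus l}$ is $\epsilon$-close to a direct sum of models of size at most $|\Psi|$.
\end{prop}

\begin{proof}
Take $m$ and $\delta$ from Lemma \ref{lem:local}, noting that $\delta$ may be decreased, and write $\kappa=\kappa_m$. Let $\Gamma$ be the group generated by the values of $\kappa$ on models of defect less than $\delta$. As a subgroup of a finitely generated abelian group, it is generated by finitely many of these values, say $\kappa(\psi_1),\dots,\kappa(\psi_s)$. Put $\Psi=\psi_1\oplus\dots\oplus\psi_s$.

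There is $t\in\N$ such that every model $\chi$ with $\Delta(\chi)<\delta$ satisfies
\[
\kappa(\chi)=\sum_{j=1}^sc_j\kappa(\psi_j)\qquad\text{for some integers with }|c_j|\leq t|\chi|.
\]
Indeed, split $\Gamma$ as the sum of a free abelian group and a finite group. The coefficients of $\kappa(\chi)$ in a basis of the free part depend linearly on its integer coordinates, so they are $O(|\chi|)$. Now express the basis and the elements of the finite part, once and for all, in terms of the $\kappa(\psi_j)$.

With $R=t|\chi|$, the models
\[
\phi=\chi\oplus\Psi^{\oplus R}\qquad\text{and}\qquad\psi=\bigoplus_{j=1}^s\psi_j^{\oplus(R+c_j)}
\]
have defect less than $\delta$ and the same invariant. Hence $\phi\oplus\psi^{\oplus m}\approx_\epsilon\psi^{\oplus(m+1)}$, and the right-hand side is a direct sum of copies of the $\psi_j$. Each $\psi_j$ is used at most $2mR$ times in $\psi^{\oplus m}$. So for $l\geq(2m+1)R$, the model $\chi\oplus\Psi^{\oplus l}$ is, after reordering, the sum of $\phi\oplus\psi^{\oplus m}$ and further copies of the $\psi_j$. Take $M=(2m+1)t$.
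\end{proof}

\section{Building the simple AF-algebra}\label{sec:main}

The two previous sections combine to bound the size of the blocks in a good model.

\begin{prop}\label{prop:blocks}
For every $\epsilon>0$, there are $\delta>0$ and $N\in\N$ such that each model of defect less than $\delta$ is $\epsilon$-close to a direct sum of models of size at most $N$.
\end{prop}

\begin{proof}
Suppose this fails for the tolerance $3\epsilon$, where $0<\epsilon<1$. Recursively choose models $\rho_n$ with $\Delta(\rho_n)\to0$ such that $\rho_{n+1}$ is not $3\epsilon$-close to any direct sum of models of size at most $n|\rho_n|$. In particular, $|\rho_{n+1}|>n|\rho_n|$. These properties pass to subsequences, so we may assume that $(\tr\circ\rho_n)$ converges pointwise.

Take $\delta\leq\epsilon^2/9$, $M$ and $\Psi$ as in Proposition \ref{prop:absorb}. By Lemma \ref{lem:small}, there are $c>0$ and integers $l_n\geq c|\rho_n|$ with $\Psi^{\oplus l_n}\prec_\delta\rho_n$ for large $n$. Choose $r\in(0,1)$ with
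\[
cr>M(1-r),
\]
and put $L_n=\lfloor r|\rho_{n+1}|/|\rho_n|\rfloor$. By Proposition \ref{prop:large}, $\rho_n^{\oplus L_n}\prec_{\delta/5}\rho_{n+1}$ for large $n$. Two applications of Lemma \ref{lem:split} now give, for large $n$, models $\zeta_n$ and $\chi_n$ with
\[
\rho_n\approx_\epsilon\Psi^{\oplus l_n}\oplus\zeta_n,\qquad
\rho_{n+1}\approx_\epsilon\rho_n^{\oplus L_n}\oplus\chi_n,\qquad\Delta(\chi_n)<\delta.
\]
Consequently,
\[
\rho_{n+1}\approx_{2\epsilon}\zeta_n^{\oplus L_n}\oplus\big(\chi_n\oplus\Psi^{\oplus l_nL_n}\big).
\]
Since $|\chi_n|/|\rho_{n+1}|\to1-r$ and $\liminf_n l_nL_n/|\rho_{n+1}|\geq cr$, eventually $l_nL_n\geq M|\chi_n|$. Proposition \ref{prop:absorb} then applies to the term in brackets. Thus $\rho_{n+1}$ is $3\epsilon$-close to a direct sum of models of size at most $\max(|\zeta_n|,|\Psi|)\leq|\rho_n|$, a contradiction.
\end{proof}

Compactness reduces the blocks to a finite list. To make the AF-algebra simple, we also arrange that every block on the list is used.

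\begin{proof}[Proof of Theorem \ref{thmB}]
It suffices to prove the statement with approximation measured by $d$ and multiplicativity by $\Delta$. Fix $0<\epsilon<1$. Call a finite set $S$ of models \emph{adequate} if every model of sufficiently small defect is $\epsilon$-close to a direct sum of members of $S$, with repetitions allowed. Such a set exists: apply Proposition \ref{prop:blocks} with $\epsilon/2$, and take a finite $\epsilon/2$-net among the models of size at most $N$.

Let $S=\{\psi_1,\dots,\psi_s\}$ be a minimal adequate set; it is non-empty by quasidiagonality. Choose $0<\delta_0\leq\epsilon^2/9$ so that its defining property applies to all models of defect less than $5\delta_0$. By minimality, for each $j$ there is a model of defect less than $\delta_0$ which is $\epsilon$-close to no sum from $S\setminus\{\psi_j\}$. It is therefore $\epsilon$-close to a sum from $S$ in which $\psi_j$ occurs. Let $\gamma$ be the direct sum of these $s$ models.

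There is $\delta\in(0,\delta_0]$ such that $\gamma\prec_{\delta_0}\rho$ whenever $\Delta(\rho)<\delta$, since a sequence of counterexamples would contradict Lemma \ref{lem:small}. For such a model $\rho$, Lemma \ref{lem:split} gives $\rho\approx_\epsilon\gamma\oplus\chi$ with $\Delta(\chi)<5\delta_0$. Hence $\rho$ is $2\epsilon$-close to a sum from $S$ in which every $\psi_j$ occurs. Put
\[
D=\bigoplus_{j=1}^s\M_{|\psi_j|},\qquad\psi=(\psi_1,\dots,\psi_s):A\to D.
\]
The multiplicities in that sum and the conjugating unitary define an injective unital $^*$-homomorphism $\lambda:D\to\M_{|\rho|}$ with $d(\rho,\lambda\circ\psi)<2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $A$ is finite dimensional, both conditions hold, with $C=A$ and $\psi=\id_A$. So let $A$ be infinite dimensional.

(i)$\implies$(ii). Given $\epsilon>0$, choose a conditional expectation $\mathbb E$ from $C$ onto a finite dimensional unital subalgebra $D$ with $d(\mathbb E\circ\psi,\psi)<\epsilon$. By lifting matrix units, represent $\varphi|_D$ by a sequence of $^*$-homomorphisms $\mu_n:D\to B$. Then $d(\mu_n\circ\mathbb E\circ\psi,\theta)<\epsilon$ for large $n$, and $\mu_n$ has order zero.

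(ii)$\implies$(i). Take $\sigma_k:A\to F_k\subset B$ from Lemma \ref{lem:zero}. Their matrix blocks are models with defects tending to zero, so $A$ is quasidiagonal. Recursively choose tolerances $\epsilon_n\leq2^{-n}$ and corresponding data $\delta_n$ and $\psi_n:A\to D_n$ from Theorem \ref{thmB}, in its form for $d$ and $\Delta$, such that $3\epsilon_{n+1}<\delta_n$. The maps $\lambda$ in that theorem are isometric, and the models $\rho$ can have arbitrarily small defect. Therefore \eqref{eq:defect} gives $\Delta(\psi_n)\leq3\epsilon_n$.

Each matrix block of $\psi_{n+1}$ thus has defect less than $\delta_n$. Applying Theorem \ref{thmB} to every block, we obtain a unital $^*$-homomorphism $\lambda_n:D_n\to D_{n+1}$, injective into each block, with
\[
d(\lambda_n\circ\psi_n,\psi_{n+1})<\epsilon_n.
\]
Let $C=\varinjlim(D_n,\lambda_n)$, and regard the $D_n$ as subalgebras of $C$. Every non-zero element of $D_n$ generates $D_{n+1}$ as an ideal, so the separable unital AF-algebra $C$ is simple. The maps $\psi_n:A\to C$ form a Cauchy sequence with defects tending to zero. They converge to a unital $^*$-homomorphism $\psi:A\to C$. None of these choices involves $B$ or $\theta$.

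For each $n$, choose $k$ with $\Delta(\sigma_k)<\delta_n$ and $d(\sigma_k,\theta)<\epsilon_n$. Applied to the blocks of $\sigma_k$, Theorem \ref{thmB} gives a unital $^*$-homomorphism $\mu_n:D_n\to F_k\subset B$ with
\[
d(\mu_n\circ\psi_n,\theta)<2\epsilon_n.
\]
For $x\in D_j$, let $\varphi(x)\in B_\infty$ be the class of $(\mu_n(x))_{n\geq j}$. This defines a contractive unital $^*$-homomorphism on $\bigcup_jD_j$, which extends to $C$. For $a\in A$ and $j\in\N$, we have $\mu_n(\psi_n(a))\to\theta(a)$, and hence
\begin{align*}
\|\varphi(\psi_j(a))-\iota_B(\theta(a))\|
&=\limsup_n\|\mu_n(\psi_j(a)-\psi_n(a))\|\\
&\leq\|\psi_j(a)-\psi(a)\|.
\end{align*}
Letting $j\to\infty$ gives $\varphi\circ\psi=\iota_B\circ\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C.~A. Akemann, J.~Anderson and G.~K. Pedersen, \emph{Excising states of $\C$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

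\bibitem{Arv} W.~Arveson, \emph{Notes on extensions of $\C$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BGSW} J.~Bosa, J.~Gabe, A.~Sims and S.~White, \emph{The nuclear dimension of $\mathcal O_\infty$-stable $\C$-algebras}, Adv. Math. \textbf{401} (2022), 108250.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$\C$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CGSTW} J.~R. Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis and S.~White, \emph{Classifying $^*$-homomorphisms I: unital simple nuclear $\C$-algebras}, arXiv:2307.06480.

\bibitem{CN} J.~Castillejos and R.~Neagu, \emph{On topologically zero-dimensional morphisms}, arXiv preprint, July 2023.

\bibitem{Con} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{Dad99} M.~Dadarlat, \emph{On the approximation of quasidiagonal $\C$-algebras}, J. Funct. Anal. \textbf{167} (1999), 69--78.

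\bibitem{Dad05} M.~Dadarlat, \emph{On the topology of the Kasparov groups and its applications}, J. Funct. Anal. \textbf{228} (2005), 394--418.

\bibitem{DE} M.~Dadarlat and S.~Eilers, \emph{On the classification of nuclear $\C$-algebras}, Proc. London Math. Soc. (3) \textbf{85} (2002), 168--210.

\bibitem{DL} M.~Dadarlat and T.~A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. \textbf{84} (1996), 355--377.

\bibitem{Fuchs} L.~Fuchs, \emph{Infinite abelian groups, Vol.~I}, Academic Press, 1970.

\bibitem{HW} S.~Hua and S.~White, \emph{Uniqueness for embeddings of nuclear $\C$-algebras into type $\mathrm{II}_1$ factors}, Adv. Math. \textbf{499} (2026), 111032.

\bibitem{LinSU} H.~Lin, \emph{Stable approximate unitary equivalence of homomorphisms}, J. Operator Theory \textbf{47} (2002), 343--378.

\bibitem{LinTAF} H.~Lin, \emph{Classification of simple $\C$-algebras of tracial topological rank zero}, Duke Math. J. \textbf{125} (2004), 91--119.

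\bibitem{MS12} H.~Matui and Y.~Sato, \emph{Strict comparison and $\mathcal Z$-absorption of nuclear $\C$-algebras}, Acta Math. \textbf{209} (2012), 179--196.

\bibitem{MS14} H.~Matui and Y.~Sato, \emph{Decomposition rank of UHF-absorbing $\C$-algebras}, Duke Math. J. \textbf{163} (2014), 2687--2708.

\bibitem{PV} M.~Pimsner and D.~Voiculescu, \emph{Imbedding the irrational rotation $\C$-algebra into an AF-algebra}, J. Operator Theory \textbf{4} (1980), 201--210.

\bibitem{Sch} C.~Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. (2) \textbf{192} (2020), 309--352.

\bibitem{SchSurvey} C.~Schafhauser, \emph{On the AF embedding problem}, arXiv:2611.27471.

\bibitem{TW} A.~Tikuisis and W.~Winter, \emph{Decomposition rank of $\mathcal Z$-stable $\C$-algebras}, Anal. PDE \textbf{7} (2014), 673--700.

\bibitem{Win} W.~Winter, \emph{Covering dimension for nuclear $\C$-algebras}, J. Funct. Anal. \textbf{199} (2003), 535--556.

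\bibitem{WZ0} W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324.

\bibitem{WZ} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of $\C$-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
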